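\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\Cat}{\mathrm{Cat}}

\title[Positive Expansions for Catalan States]{Coefficients of Catalan States of Lattice Crossing: \\ Positive Expansions and Sharp Factorization Criteria}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
M.K.~Dabkowski and C.~Wu proved that the coefficient $C(A)$ of a Catalan state $C$ of the lattice crossing $L(m,n)$ changes by a power of $A$ when a removable arc is deleted, and that it splits into a product when a local family of arcs vertically factorizes $C$. We show that both identities are the one-term cases of explicit expansions with non-negative coefficients, valid no matter how the left and right returns of $C$ interlace. We then determine, for all proper arcs and all local families, exactly when each identity holds. As an application, we obtain a product expansion for every state consisting of returns, and a closed formula for the state of $L(2k,2l)$ consisting of innermost returns.
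\end{abstract}

\maketitle

\section{Introduction}

Multiplication in the Kauffman bracket skein algebra of the torus is described by the product-to-sum formula of C.~Frohman and R.~Gelca \cite{FrG}. On any surface, the local model for a product of two multicurves is the lattice crossing $L(m,n)$, in which $n$ parallel strands pass over $m$ parallel strands. In 2015, M.K.~Dabkowski, C.~Li, and J.H.~Przytycki \cite{DLP} asked for the coefficients $C(A)$ of Catalan states $C$ in $L(m,n)$ and found them for states without returns. States with no returns on one side were treated in \cite{DP} by means of the plucking polynomial (see \cite{Prz2,ILMP}). Dabkowski and C.~Wu \cite{DW1} reduced the general case to this one using $\Theta_A$-state expansions, whose coefficients are rational functions. From these they derived two structural results in \cite{DW2}. The Removable Arc Theorem states that
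\begin{equation}\label{eq:RA}
C(A)=A^{b-a}\,(C\smallsetminus c)(A)
\end{equation}
if $c$ is a removable arc with ends $y_a,y'_b$. The Vertical Factorization Theorem states that
\begin{equation}\label{eq:VF}
C(A)=C_{T(\Lambda)}(A)\cdot C_\Lambda(A)
\end{equation}
if $\Lambda$ is a local family of arcs that vertically factorizes $C$. Each hypothesis forbids a certain interlacing of left and right returns. We know of no later extension of either theorem, and of no converse.

In this paper we allow arbitrary interlacing and prove the converses. Theorem~\ref{thm:arc} expresses the difference of the two sides of \eqref{eq:RA} as a positive sum of coefficients of smaller states. It applies to every removable arc and to every arc joining the left and right sides. Theorem~\ref{thm:vert} does the same for \eqref{eq:VF} whenever the innermost arcs of $\Lambda$ lie along one side, with no condition on the rest of $C$. Both theorems of \cite{DW2} follow, and our proofs use neither them nor $\Theta_A$-state expansions. Theorems~\ref{thm:arc_iff} and~\ref{thm:vert_iff} then give necessary and sufficient conditions for \eqref{eq:RA} and \eqref{eq:VF}, for an arbitrary proper arc and an arbitrary local family. Corollaries~\ref{cor:sep} and~\ref{cor:flower} apply the expansions to states with returns on all four sides.

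Two of our tools come from representation theory. Lemma~\ref{lem:deg} is a direct consequence of results of D.~Kazhdan and G.~Lusztig \cite{KL} and of C.K.~Fan and R.M.~Green \cite{FG}. The idea of merging two adjacent families of parallel arcs in Lemma~\ref{lem:merge} comes from the description of canonical bases by Jones--Wenzl projectors due to I.~Frenkel and M.~Khovanov \cite{FK}, whose geometric counterpart is \cite{Zel}. That lemma may be viewed as their formula with the projector written out (see \cite{FK,Mor} for coefficients of projectors). We prove it directly.

Section~\ref{s:pre} fixes notation and contains two lemmas on non-vanishing and degrees. In Section~\ref{s:merge} we expand the coefficient of a crossingless connection in an arbitrary tangle along a local family. The \emph{Arc Expansion Theorem} and the criterion for \eqref{eq:RA} are proved in Section~\ref{s:arc}. The \emph{Vertical Expansion Theorem}, the criterion for \eqref{eq:VF}, and the applications are in Section~\ref{s:vert}.

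\section{Preliminaries}\label{s:pre}

Put $[k]=(A^{2k}-A^{-2k})/(A^2-A^{-2})$ and $[k]!=[1][2]\cdots[k]$. For $f,g\in\mathbb{Z}[A^{\pm1}]$, write $f\le g$ if $g-f$ has non-negative coefficients, and let $\deg f$ be the largest exponent in $f$.

Consider a disk with an even number of marked boundary points. Its relative Kauffman bracket skein module, in which a trivial circle equals $-[2]$, has the crossingless connections as a basis \cite{Prz1}. We write $\langle C,X\rangle$ for the coefficient of a crossingless connection $C$ in a tangle diagram $X$. A \emph{gap} is a boundary interval between two neighboring marked points. A gap is a \emph{leaf} of $C$ if an arc of $C$ joins its two ends. The number $d(g,g')$ of arcs of $C$ separating gaps $g$ and $g'$ is the distance between their regions in the tree dual to $C$.

Now let the disk be a rectangle. Its top and bottom points are $x_1,\dots,x_n$ and $x'_1,\dots,x'_n$, from left to right. Its left and right points are $y_1,\dots,y_m$ and $y'_1,\dots,y'_m$, from top to bottom. Its crossingless connections are the \emph{Catalan states}, and they form the set $\Cat(m,n)$. A \emph{return} is an arc with both ends on one side. The gaps along the left and right sides are $g_0,\dots,g_m$ and $g'_0,\dots,g'_m$, so $g_0,g_m,g'_0,g'_m$ are the \emph{corners}. In all theorems $m,n\ge1$, although smaller states in a formula may have $m=0$.

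The diagram $L(m,n)$ consists of $n$ vertical strands passing over $m$ horizontal ones. At each crossing, the smoothing that joins left to bottom and top to right has weight $A$. We put $C(A)=\langle C,L(m,n)\rangle$ and call $C$ \emph{realizable} if some smoothing of $L(m,n)$ equals $C$ up to circles. The $\pi$-rotation and the reflection in a diagonal preserve $C(A)$, while the reflection in a vertical line replaces $A$ by $A^{-1}$.

Let $h_i(C)=d(g_i,g'_i)$ for $0\le i\le m$. Likewise, for $0\le j\le n$, let $v_j(C)$ be the number of arcs separating the $j$-th top gap from the $j$-th bottom gap. Note that $v_j(C)\equiv m \pmod 2$. We call $C$ \emph{horizontally decomposable} if some $v_j(C)$ equals $m$, and \emph{vertically decomposable} if some $h_i(C)$ equals $n$.

\begin{theorem}[\cite{DLP}, Theorem~2.5]\label{thm:real}
A state $C\in\Cat(m,n)$ is realizable exactly when $h_i(C)\le n$ and $v_j(C)\le m$ for all $i,j$.
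\end{theorem}

\begin{theorem}[\cite{DW1}, Section~3]\label{thm:pos}
Every Catalan state satisfies $C(A)\ge0$, and $C(A)\ne0$ exactly when $C$ is realizable.
\end{theorem}

A cap joining two neighboring horizontal strands of $L(m,n)$ on one side can be pulled under all the vertical strands. This gives $L(m-2,n)$ together with a return on the opposite side. We call this regular isotopy \emph{sliding}. It produces the states considered in the next lemma.

\begin{lemma}\label{lem:delete}
Let $D\in\Cat(m-2k,n)$ be obtained from $C\in\Cat(m,n)$ by deleting $k\ge1$ left returns and $k$ right returns together with their ends.
\begin{enumerate}
\item[i)] If $C$ is horizontally decomposable, then $D(A)=0$.
\item[ii)] Let $C$ be realizable and not horizontally decomposable. Suppose that $k=1$, that the deleted returns are at leaves $g_s$ and $g'_t$, and that $C$ has no other leaf $g_r$ or $g'_r$ with $\min\{s,t\}\le r\le\max\{s,t\}$. Then $D(A)\ne0$.
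\end{enumerate}
\end{lemma}

\begin{proof}
A left or right return does not separate a top gap from a bottom gap, so $v_j(D)=v_j(C)$ for all $j$. This gives i) by Theorem~\ref{thm:real}. In ii) it gives $v_j(D)\le m-2$ by parity, and it remains to bound $h_i(D)$.

By symmetry let $s\le t$. Each $h_i(D)$ is either one of the numbers $h_r(C)$ or one of the numbers
\[
f(r)=d(g_{r+1},g'_{r-1}),\qquad s\le r\le t,
\]
computed in $C$. Since $g_s$ and $g'_t$ are leaves, $f(s)=h_{s-1}(C)\le n$ and $f(t)=h_{t+1}(C)\le n$. Consecutive gaps give a walk in the dual tree which backtracks only at leaves. Hence $g_{s+1},\dots,g_{t+1}$ and $g'_{s-1},\dots,g'_{t-1}$ give geodesics. The distance between two points moving with unit speed along geodesics of a tree is a convex function of time. Therefore $f(r)\le n$ for all $r$, and Theorems~\ref{thm:real} and~\ref{thm:pos} apply.
\end{proof}

Number the marked points by their distance from the lower left corner:
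\[
u(y_i)=m+1-i,\qquad u(x_j)=m+j,\qquad u(x'_j)=j,\qquad u(y'_i)=m+n+1-i.
\]
Let $\nu(C)$ be the sum of $|u(z)-u(z')|$ over all arcs $zz'$ of $C$. For states without bottom returns, a formula for $\deg C(A)$ is contained in \cite[Corollary~4.9]{DW2}. We need one for all states.

\begin{lemma}\label{lem:deg}
If $C\in\Cat(m,n)$ is realizable, then $\deg C(A)=mn-\nu(C)$ and the leading coefficient of $C(A)$ is $1$.
\end{lemma}

\begin{proof}
Read $L(m,n)$ as a braid from the left and top sides to the bottom and right sides, with positions given by $u$. In the Temperley--Lieb algebra it is the product of the elements $A+A^{-1}e_i$ along a reduced word of a permutation $w\in S_{m+n}$ of length $\ell(w)=mn$.

In the Hecke algebra with relations $T_s^2=(q-1)T_s+q$, the inversion formula of \cite{KL} reads
\[
T_w=\sum_{x\le w}(-1)^{\ell(w)-\ell(x)}q^{\ell(x)/2}P_{w_0w,w_0x}(q)\,C'_x,
\]
where the $C'_x$ form the Kazhdan--Lusztig basis and each polynomial $P_{w_0w,w_0x}$ has constant term $1$. Put $q^{1/2}=-A^{-2}$. The homomorphism $C'_{s_i}\mapsto e_i$ sends $-AT_{s_i}$ to $A+A^{-1}e_i$. By \cite[Section~3]{FG}, it sends $C'_x$ to the basis diagram $e_x$, the product of generators along a reduced word of $x$, if $x$ is $321$-avoiding, and to $0$ otherwise. Since $C(A)\neq0$, we get $C=e_x$ for some $x\le w$ and
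\[
C(A)=A^{mn-2\ell(x)}P_{w_0w,w_0x}(A^{-4}).
\]

In a reduced word of $x$, both $s_{i-1}$ and $s_{i+1}$ occur between any two occurrences of $s_i$ \cite{BJS}. Thus no strand of $e_x$ runs from one factor $e_i$ straight into another factor $e_i$, so every strand moves monotonically through the positions. Each factor contributes two unit steps, and hence $\nu(C)=2\ell(x)$.
\end{proof}

\section{Expansion Along a Local Family}\label{s:merge}

In this section we compare the coefficient of a crossingless connection in an arbitrary tangle with those of the connections obtained by making a local family parallel (see Theorem~\ref{thm:local}).

A \emph{matching} is a crossingless pairing of a linearly ordered set. We write matchings as words in parentheses. Thus $M_1M_2$ is a concatenation, $(M)$ is $M$ enclosed in one more arc, and $R_k$ denotes $k$ nested arcs. The \emph{size} of an arc $e$ joining the $i$-th and $j$-th points, $i<j$, is $|e|=(j-i+1)/2$. For a matching $M$ with $k$ arcs, put
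\[
Q(M)=\frac{[k]!}{\prod_{e\in M}[\,|e|\,]}.
\]
Up to a power of $A$, this is the plucking polynomial of the rooted tree dual to $M$, evaluated at $A^4$ \cite{Prz2}. It is a product of Gaussian multinomial coefficients, one for each vertex of that tree, so $Q(M)\ge0$. Enclosing $M$ in one more arc does not change $Q(M)$.

A \emph{local family} of a crossingless connection $C$ is a non-empty proper subset $\Lambda$ of its arcs whose ends are consecutive marked points. Let $\lambda=|\Lambda|$. We number these points $1,\dots,2\lambda$ along the boundary, regard $\Lambda$ as a matching, and give the number $k$ to the gap between the points $k$ and $k+1$. Let $k_1\le k_2$ be the first and last leaves of $\Lambda$. The \emph{span} of $\Lambda$ is the boundary interval from gap $k_1$ to gap $k_2$, and the gaps $k$ with $k_1<k<k_2$ are its \emph{inner gaps}. Put
\[
\mu(\Lambda)=\min\{\lambda-k_1,\;k_2-\lambda\}.
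\]
Then $0\le\mu(\Lambda)<\lambda$, and $\mu(\Lambda)=0$ only for $\Lambda=R_\lambda$. Let $C_{\Lambda,t}$ be obtained from $C$ by replacing $\Lambda$ with $R_{\lambda-t}$, and let $C_\Lambda=C_{\Lambda,0}$.

A \emph{cap system} on a set of consecutive points is a set $S$ of disjoint arcs joining some of them, such that each point enclosed by an arc of $S$ is an end of an arc of $S$. The unused points are \emph{free}. For a diagram $X$, let $X_S$ be the diagram, with $2|S|$ fewer ends, obtained by attaching the arcs of $S$ to $X$ outside the disk. Let $\mathcal S(\Lambda)$ be the set of cap systems on the points of the span of $\Lambda$ with $|S|\le\mu(\Lambda)$.

The \emph{window} of the word $R_pR_q$ is the set $W$ of $p+q$ points that remain after omitting its first $p$ and last $q$ points. A cap system $S$ on $W$ with $t\le\min\{p,q\}$ arcs has $(q-t)+(p-t)$ free points. Join the first $q-t$ of them to new points on the left of $W$, and the other $p-t$ to new points on the right of $W$, without crossings. We denote the resulting matching, which has $p+q-t$ arcs, by $\widehat S$.

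\begin{definition}\label{def:w}
For $S\in\mathcal S(\Lambda)$, the \emph{weight} $w(\Lambda,S)$ is defined by induction on the number of leaves of $\Lambda$. Put $w(R_\lambda,\emptyset)=1$. If $\Lambda\ne R_\lambda$, then $\Lambda$ has a subword $R_pR_q$ with $p,q\ge1$, as one sees at a branching vertex of the dual tree farthest from the root. Take the leftmost such subword, let $W$ be its window, and let $\Lambda_t$ be obtained by replacing this subword with $R_{p+q-t}$. Then
\begin{equation}\label{eq:w}
w(\Lambda,S)=\sum_{S_1}Q(\widehat{S_1})\;w(\Lambda_{|S_1|},S\setminus S_1).
\end{equation}
The sum is over the cap systems $S_1\subseteq S$ on $W$ such that $|S_1|\le\min\{p,q\}$ and $S\setminus S_1\in\mathcal S(\Lambda_{|S_1|})$. Here the points of $\Lambda_{|S_1|}$ are identified, in order, with the points of $\Lambda$ not used by $S_1$.
\end{definition}

Each weight is a sum of products of Gaussian binomial coefficients, symmetric under $A\mapsto A^{-1}$.

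\begin{theorem}\label{thm:local}
Let $\Lambda$ be a local family of a crossingless connection $C$. For every tangle diagram $X$ with the same ends as $C$,
\begin{equation}\label{eq:local}
\langle C,X\rangle=\sum_{S\in\mathcal S(\Lambda)}w(\Lambda,S)\,\langle C_{\Lambda,|S|},X_S\rangle .
\end{equation}
Moreover, $w(\Lambda,S)\ge0$ for all $S$, $w(\Lambda,\emptyset)=Q(\Lambda)$, and $w(\Lambda,S)\ne0$ if $|S|=1$.
\end{theorem}

The proof rests on two lemmas.

\begin{lemma}\label{lem:harm}
Insert two neighboring new points $z<z'$ among the points of a matching $M$, and let $M^+=M\cup\{zz'\}$. Let $\mathcal N$ be the set of all other matchings of the enlarged set that turn into $M$ when $z$ and $z'$ are joined by a cap. If no arc of $M$ encloses the new points, they split $M$ as $M_1M_2$, and we put $E=Q\big((M_1)(M_2)\big)$. Otherwise put $E=0$. Then
\[
E+\sum_{N\in\mathcal N}Q(N)=[2]\,Q(M^+).
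\]
\end{lemma}

\begin{proof}
Each $N\in\mathcal N$ arises by cutting one arc $e$ of $M$ that borders the region containing the new points, and attaching the two loose ends to $z$ and $z'$. All remaining arcs have the same sizes in $N$ as in $M^+$.

List the bordering arcs that lie entirely to the left of $z$, starting with the nearest. Let $P_i$ be the total size of the first $i$ of them and $P$ the total size of all of them. Define $P'$ in the same way on the right. Cutting the $i$-th left arc replaces arcs of sizes $P_i-P_{i-1}$ and $1$ by arcs of sizes $P_{i-1}+1$ and $P_i+1$. Hence
\[
\frac{Q(N)}{Q(M^+)}=\frac{[P_i-P_{i-1}]}{[P_{i-1}+1][P_i+1]}=\frac{[P_i]}{[P_i+1]}-\frac{[P_{i-1}]}{[P_{i-1}+1]}.
\]
These ratios add up to $[P]/[P+1]$, and those on the right add up to $[P']/[P'+1]$.

If a bordering arc encloses the new points, its size in $M^+$ is $P+P'+2$, and cutting it gives the ratio
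\[
\frac{[P+P'+2]}{[P+1][P'+1]}=\frac{[P+2]}{[P+1]}-\frac{[P']}{[P'+1]}.
\]
If there is no such arc, then $M$ has $P+P'$ arcs and $E/Q(M^+)$ equals the same expression. In both cases the total is $([P]+[P+2])/[P+1]=[2]$.
\end{proof}

\begin{lemma}\label{lem:merge}
Number the marked points consecutively along the boundary. Let $C=R_pR_qO$, where $p,q\ge0$ and $O$ is a possibly empty matching, and let $C_t=R_{p+q-t}O$. For every diagram $X$,
\begin{equation}\label{eq:merge}
\langle C,X\rangle=\sum_S Q(\widehat S)\,\langle C_{|S|},X_S\rangle,
\end{equation}
where $S$ runs over the cap systems on the window $W$ of $R_pR_q$ with $|S|\le\min\{p,q\}$.
\end{lemma}

\begin{proof}
If $pq=0$, only $S=\emptyset$ occurs and the claim is trivial. Let $p,q\ge1$ and use induction on the number of points. By linearity we may assume that $X$ is a matching. Choose an arc $zz'$ of $X$ joining consecutively numbered points, and let $X^-$ be $X$ with this arc and its ends deleted.

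Write $W=\{z_1,\dots,z_{p+q}\}$, and let $z_0$ and $z_{p+q+1}$ be the two points next to $W$. If $|S|=t$, then the leaf of $R_{p+q-t}$ in $C_t$ lies between $z_0$ and $z_{p+q+1}$, after exactly $q-t$ free points of $S$.

\emph{Case 1: neither $z$ nor $z'$ is in $W$.} Every $X_S$ contains the arc $zz'$. If this is not an arc of $O$, both sides of \eqref{eq:merge} vanish. Otherwise we delete it and apply the induction hypothesis.

\emph{Case 2: exactly one of $z,z'$ is in $W$.} The two possibilities are mirror images, so let $zz'=z_0z_1$. The left side is $\langle R_{p-1}R_qO,X^-\rangle$. We match the terms on the right with those of \eqref{eq:merge} for $R_{p-1}R_q$, whose window is $W\setminus\{z_1\}$.

Suppose that $S$ has an arc $z_1z_k$, and let $S^-=S\setminus\{z_1z_k\}$. Then $X_S=(X^-)_{S^-}$, the first free point of $S^-$ is $z_k$, and $\widehat S$ and $\widehat{S^-}$ are the same word. This gives each term with $|S^-|\le\min\{p-1,q-1\}$ exactly once.

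Suppose that $z_1$ is free. Then $X_S$ contains $z_0z_1$, so the term vanishes unless $|S|=q$. In that case let $S^-$ be $S$ viewed on $W\setminus\{z_1\}$. The matching $\widehat S$ is $\widehat{S^-}$ enclosed in one more arc. After deleting $z_0z_1$ from $C_q$ and $X_S$, we obtain each term with $|S^-|=q\le p-1$ exactly once. The induction hypothesis now gives \eqref{eq:merge}.

\emph{Case 3: both $z$ and $z'$ are in $W$.} The left side is $0$. We group the terms on the right according to a cap system $S^-$ on $W\setminus\{z,z'\}$ with $t-1$ arcs, where $1\le t\le\min\{p,q\}$. Such a system has $p+q-2t$ free points. Let $M$ be the matching obtained by joining the first $q-t$ of them to new points on the left and the others to new points on the right. There are two kinds of terms.

First, let $S$ have $t$ arcs and use $z$ or $z'$. Joining $z$ to $z'$ turns $S$ into a system $S^-$ as above. We have $X_S=(X^-)_{S^-}$, with an extra circle if $zz'\in S$. For fixed $S^-$, the matchings $\widehat S$ are exactly those in $\mathcal N\cup\{M^+\}$ of Lemma~\ref{lem:harm}. Indeed, no matching in this set has an arc with both ends outside $W$, because such an arc would survive in $M$. Hence each of them equals $\widehat S$ for a unique $S$.

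Second, let $z$ and $z'$ be free, write $|S|=t-1$, and let $S^-$ be $S$ viewed on $W\setminus\{z,z'\}$. The term vanishes unless $z$ is the $(q-t+1)$-th free point. This forces $t\le\min\{p,q\}$, and it happens exactly when no arc of $M$ encloses $z,z'$. In that case $\widehat S=(M_1)(M_2)$ and $\langle C_{t-1},X_S\rangle=\langle C_t,(X^-)_{S^-}\rangle$.

The terms belonging to $S^-$ therefore add up to
\[
\Big(E+\sum_{N\in\mathcal N}Q(N)-[2]\,Q(M^+)\Big)\,\langle C_t,(X^-)_{S^-}\rangle,
\]
which is $0$ by Lemma~\ref{lem:harm}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
We use induction on the number of leaves of $\Lambda$, the case $\Lambda=R_\lambda$ being trivial. Apply Lemma~\ref{lem:merge} to the subword $R_pR_q$ of Definition~\ref{def:w}. For each cap system $S_1$ that occurs, with $t=|S_1|$, apply the induction hypothesis to $\Lambda_t$ and $X_{S_1}$.

The window lies in the span of $\Lambda$, and the words $\Lambda$ and $\Lambda_t$ have the same letters before and after it. So the first leaf of $\Lambda_t$ has number at least $k_1$ and the last has number at most $k_2-2t$. In particular $\mu(\Lambda_t)\le\mu(\Lambda)-t$, and $S_1\cup S_2\in\mathcal S(\Lambda)$ for every $S_2\in\mathcal S(\Lambda_t)$. Since $(X_{S_1})_{S_2}=X_{S_1\cup S_2}$, collecting terms gives \eqref{eq:local} with the weights \eqref{eq:w}.

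The weights are non-negative by \eqref{eq:w}, and
\[
w(\Lambda,\emptyset)=\frac{[p+q]!}{[p]!\,[q]!}\,Q(\Lambda_0)=Q(\Lambda).
\]
Finally, let $S$ be a single cap, necessarily at an inner gap. If both its ends are in $W$, the term $S_1=S$ of \eqref{eq:w} is non-zero. Otherwise this gap is also an inner gap of $\Lambda_0$, because the new leaf of $\Lambda_0$ lies strictly between the two leaves it replaces. Then the term $S_1=\emptyset$ is non-zero by induction.
\end{proof}

\section{Arc Expansion Theorem}\label{s:arc}

In this section we find the correction terms for \eqref{eq:RA} and decide when that identity holds. Following \cite{DW2}, extend the labels by
\[
x_i=y_{1-i}=y'_{i-n},\qquad x'_i=y_{m+i}=y'_{m+n+1-i}\qquad(1\le i\le n).
\]
An arc $c$ of $C\in\Cat(m,n)$ is \emph{proper} if it is not a left or right return and does not join the top to the bottom. We write its left end as $y_a$ and its right end as $y'_b$. It cuts the rectangle into regions $A_1$ and $A_2$. If $c$ has no bottom end, $A_2$ is the region containing the bottom side. Otherwise $A_1$ is the region containing the top side. The state $C\smallsetminus c\in\Cat(m-1,n)$ is obtained by deleting $c$ with its ends and relabeling the other points in their cyclic order. The bottom points keep their labels in the first case, and the top points do in the second.

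The gaps $g_j$ and $g'_j$ have \emph{level} $j$. All top gaps have level $0$ and all bottom gaps have level $m$.

\begin{definition}
A proper arc $c$ is \emph{unobstructed} if $C$ has no leaf of level $0$ in $A_2$ and no leaf of level $m$ in $A_1$. It is \emph{removable} if there is $0\le j_0\le m-1$ such that all leaves in $A_1$ have level at most $j_0$ and all leaves in $A_2$ have level greater than $j_0$.
\end{definition}

The second notion is that of \cite[Definition~4.1]{DW2}. Every removable arc is unobstructed, and so is every arc joining the left and right sides.

Let $\bar a$ and $\bar b$ be the elements of $\{1,\dots,m\}$ nearest to $a$ and $b$, and let $\varepsilon$ be the sign of $\bar b-\bar a$. Put
\[
I=\{i:\min\{\bar a,\bar b\}\le i<\max\{\bar a,\bar b\}\}.
\]
A subset $J\subseteq I$ is a union of maximal runs $\{s,s+1,\dots,t\}$. To each run assign the gaps $g_s,g'_t$ if $\varepsilon=1$, and the gaps $g'_s,g_t$ if $\varepsilon=-1$. Call $J$ \emph{admissible} if all the assigned gaps are leaves of $C$. In that case let $C_J$ be obtained by deleting the returns at these leaves. In particular, $C_\emptyset=C$.

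\begin{theorem}[Arc Expansion Theorem]\label{thm:arc}
If $c$ is an unobstructed arc of $C\in\Cat(m,n)$ with ends $y_a$ and $y'_b$, then
\begin{equation}\label{eq:arc}
A^{b-a}\,(C\smallsetminus c)(A)=\sum_{J\ \mathrm{admissible}}A^{2\varepsilon|J|}\,C_J(A).
\end{equation}
In particular, $C(A)\le A^{b-a}(C\smallsetminus c)(A)$.
\end{theorem}

\begin{theorem}\label{thm:arc_iff}
Let $c$ be any proper arc of a realizable Catalan state $C$. Then \eqref{eq:RA} holds if and only if
\begin{enumerate}
\item[i)] $c$ is removable, or
\item[ii)] $c$ is unobstructed and $C$ is horizontally decomposable.
\end{enumerate}
\end{theorem}

We need one lemma for each theorem.

\begin{lemma}\label{lem:under}
Let $c$ be an arc of a crossingless connection $C$, and let $C-c$ be obtained by deleting $c$ with its ends. Let $Y$ be a diagram consisting of a diagram $X$ and a simple arc which joins the ends of $c$ and passes under $X$ at all of its crossings. Then $\langle C,Y\rangle=\langle C-c,X\rangle$.
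\end{lemma}

\begin{proof}
The extra arc moves freely under $X$. By linearity we may therefore assume that $X$ is a crossingless connection, each arc of which meets the extra arc at most once. If $Y$ has no crossings, the claim is clear. Otherwise some arc of $X$ separates the ends of $c$, so $X\ne C-c$ and the right side is $0$. Consider the crossing nearest to an end $z$ of the extra arc. Both of its smoothings join $z$ to an end of an arc of $X$. Thus no smoothing of $Y$ contains $c$, and the left side is also $0$.
\end{proof}

\begin{lemma}\label{lem:obstructed}
If $C$ is realizable and \eqref{eq:RA} holds for a proper arc $c$, then $c$ is unobstructed.
\end{lemma}

\begin{proof}
By \eqref{eq:RA}, the state $C'=C\smallsetminus c$ is realizable. Suppose that $c$ is obstructed. The $\pi$-rotation and the reflection in a vertical line preserve \eqref{eq:RA}. So we may assume that the right end of $c$ is $x_j$, where $j=n+b$, and that some arc of $C$ has both ends in $U=\{x_{j+1},\dots,x_n,y'_1\}$.

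The arc $c$ contributes $a+j-1$ to $\nu(C)$. In passing to $C'$, the function $u$ drops by $1$ at all points in $A_1$, so the arcs in $A_1$ keep their contributions. In $A_2$ it drops by $2$ at $x_{j+1},\dots,x_n$, drops by $1$ at $y'_1$, and is unchanged elsewhere. The contribution of an arc in $A_2$ changes by at most the sum of the drops at its ends, and by strictly less if both ends are in $U$. Hence
\[
\nu(C)-\nu(C')<(a+j-1)+2(n-j)+1=n+a-b.
\]
Lemma~\ref{lem:deg} gives $\deg C(A)-\deg C'(A)>b-a$, contrary to \eqref{eq:RA}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:arc}]
Take the $\bar a$-th horizontal strand of $L(m,n)$ and drag its ends along the boundary, under the other strands. First move its right end from $y'_{\bar a}$ to $y'_{\bar b}$, and call the resulting diagram $Y_0$. Then move the right end on to $y'_b$ and the left end from $y_{\bar a}$ to $y_a$, and call the result $Y$. The two ends travel along disjoint boundary intervals. Thus $Y$ is $L(m-1,n)$, placed as in the definition of $C\smallsetminus c$, with a simple arc underneath joining the ends of $c$. By Lemma~\ref{lem:under},
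\[
(C\smallsetminus c)(A)=\langle C,Y\rangle .
\]

Each step of an end across a gap adds one crossing. It equals $A^{-1}(1+A^2e)$ for a clockwise step and $A(1+A^{-2}e)$ for a counterclockwise step, where $e$ is the Temperley--Lieb generator at that gap.

The gaps crossed in passing from $Y_0$ to $Y$ are those of level $0$ in $A_2$ and those of level $m$ in $A_1$. None of them is a leaf of $C$. Any non-empty product of generators at these gaps creates a leaf at one of them, so it contributes nothing to the coefficient of $C$. Therefore
\[
\langle C,Y\rangle=A^{(\bar b-b)+(a-\bar a)}\langle C,Y_0\rangle .
\]

The diagram $Y_0$ is $L(m,n)$ with
\[
A^{\bar a-\bar b}\prod_{i\in I}(1+A^{2\varepsilon}e_i)=A^{\bar a-\bar b}\sum_{J\subseteq I}A^{2\varepsilon|J|}\prod_{i\in J}e_i
\]
attached on its right side. From left to right, the indices increase if $\varepsilon=1$ and decrease if $\varepsilon=-1$. The diagram $e_se_{s+1}\cdots e_t$ has one return on its left, at gap $s$, and one on its right, at gap $t$. In $e_te_{t-1}\cdots e_s$ the two gaps are exchanged. Slide the left returns of $\prod_{i\in J}e_i$ across the lattice. If $J$ has $k$ runs, we obtain $L(m-2k,n)$ together with returns at the gaps assigned to $J$. The coefficient of $C$ in this diagram is $C_J(A)$ if $J$ is admissible and $0$ otherwise. This proves \eqref{eq:arc}, and the inequality follows from Theorem~\ref{thm:pos}.
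\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:arc_iff}]
By Lemma~\ref{lem:obstructed} we may assume that $c$ is unobstructed. By Theorems~\ref{thm:arc} and~\ref{thm:pos}, identity \eqref{eq:RA} then holds exactly when $C_J(A)=0$ for all admissible $J\ne\emptyset$.

An unobstructed arc fails to be removable exactly when there are a leaf in $A_2$ of some level $s$ and a leaf in $A_1$ of some level $t\ge s$. For such a pair $1\le s\le t\le m-1$. A gap $g_j$ lies in $A_1$ exactly when $j<a$, and $g'_j$ does exactly when $j<b$. So the two leaves are either $g_s,g'_t$ with $\bar a\le s\le t<\bar b$, or $g'_s,g_t$ with $\bar b\le s\le t<\bar a$. Such pairs therefore correspond exactly to the admissible sets $\{s,\dots,t\}$ with one run.

If $c$ is removable, it follows that only $J=\emptyset$ is admissible. If $C$ is horizontally decomposable, all terms with $J\ne\emptyset$ vanish by Lemma~\ref{lem:delete}(i). In the remaining case choose an admissible $J=\{s,\dots,t\}$ with $t-s$ minimal. Any further leaf with level in $J$ would give a shorter admissible run. Hence $C_J(A)\ne0$ by Lemma~\ref{lem:delete}(ii).
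\end{proof}

\begin{example}
Let $C\in\Cat(4,3)$ have the arcs $c=y_1y'_4$, $x_1x_2$, $x_3y'_1$, $y'_2y'_3$, $y_2y_3$, $y_4x'_1$, and $x'_2x'_3$. The arc $c$ is not removable, and the admissible sets are $\emptyset$ and $\{2\}$. Here $C(A)=A^4[2]^2$ and $C_{\{2\}}(A)=A^2$, so \eqref{eq:arc} gives
\[
(C\smallsetminus c)(A)=A^{-3}\big(A^4[2]^2+A^4\big)=A^5+3A+A^{-3}.
\]
\end{example}

\section{Vertical Expansion Theorem}\label{s:vert}

In this section we treat \eqref{eq:VF} in the same way. Let $\Lambda$ be a local family of $C\in\Cat(m,n)$. If none of its inner gaps is a corner, then its span lies along one side of the rectangle, although $\Lambda$ itself may reach other sides. By the symmetries of Section~\ref{s:pre}, it suffices to describe the expansion for the left side.

So let the span lie along the left side. For $S\in\mathcal S(\Lambda)$, let $S'=\{y'_iy'_j: y_iy_j\in S\}$. Call $S$ \emph{admissible} if all arcs of $S'$ are arcs of $C_\Lambda$. In that case let $C_{\Lambda,S}$ be obtained from $C_\Lambda$ by deleting $S'$ and the $|S|$ smallest arcs of $R_\lambda$. The latter are left returns because $|S|\le\mu(\Lambda)$, so $C_{\Lambda,S}\in\Cat(m-2|S|,n)$.

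As in \cite{DW2}, the state $C_{T(\Lambda)}\in\Cat(\lambda,2\lambda)$ has the matching $\Lambda$ on its top side, and its left and right points are joined to its bottom points.

\begin{theorem}[Vertical Expansion Theorem]\label{thm:vert}
For every local family $\Lambda$ we have $C_{T(\Lambda)}(A)=Q(\Lambda)$. If the span of $\Lambda$ lies along the left side of $C\in\Cat(m,n)$, then
\begin{equation}\label{eq:vert}
C(A)=C_{T(\Lambda)}(A)\cdot C_\Lambda(A)+\sum_{S\neq\emptyset\ \mathrm{admissible}}w(\Lambda,S)\,C_{\Lambda,S}(A).
\end{equation}
In particular, $C(A)\ge C_{T(\Lambda)}(A)\cdot C_\Lambda(A)$.
\end{theorem}

\begin{theorem}\label{thm:vert_iff}
Let $\Lambda$ be any local family of a realizable Catalan state $C$. Then \eqref{eq:VF} holds if and only if the span of $\Lambda$ lies along one side and at least one of the following is true:
\begin{enumerate}
\item[i)] no gap directly opposite an inner gap of $\Lambda$ is a leaf of $C$;
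\item[ii)] the side is the left or right one and $C_\Lambda$ is horizontally decomposable, or it is the top or bottom one and $C_\Lambda$ is vertically decomposable.
\end{enumerate}
\end{theorem}

\begin{remark}
In \cite[Definition~5.1]{DW2}, a family $\Lambda$ vertically factorizes $C$ if it has no ends on one of the two vertical sides and there are $0\le j_1\le j_2\le m$ such that every leaf of $\Lambda$ is some $g_j$ or $g'_j$ with $j_1\le j\le j_2$, while no other leaf of $C$ has level strictly between $j_1$ and $j_2$. The span of such a family lies along a vertical side, and i) holds. Thus Theorem~\ref{thm:vert_iff} contains \cite[Theorem~5.2]{DW2}.
\end{remark}

Families whose span turns a corner are handled by the following lemma.

\begin{lemma}\label{lem:corner}
Suppose that $C$ and $C_\Lambda$ are realizable and that the lower left or upper right corner is an inner gap of $\Lambda$. Then $\deg C(A)<\deg Q(\Lambda)+\deg C_\Lambda(A)$.
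\end{lemma}

\begin{proof}
Let $\sigma$ be the involution on gaps that fixes these two corners and, for each $r$, exchanges the two gaps whose ends have $u$-values $r$ and $r+1$. An arc $e=zz'$ of $\Lambda$ encloses $2|e|-1$ gaps. The number $|u(z)-u(z')|$ counts the enclosed gaps $g$ for which $\sigma g$ is not enclosed. Let $\kappa_\Lambda(g)$ be the number of arcs of $\Lambda$ enclosing both $g$ and $\sigma g$. Then $\Lambda$ contributes
\[
2\sum_{e\in\Lambda}|e|-\lambda-\sum_g\kappa_\Lambda(g)
\]
to $\nu(C)$, and the same formula applies to $R_\lambda$ in $C_\Lambda$. Since $\deg Q(\Lambda)=\lambda(\lambda+1)-2\sum_{e\in\Lambda}|e|$, Lemma~\ref{lem:deg} gives
\[
\deg Q(\Lambda)+\deg C_\Lambda(A)-\deg C(A)=\sum_g\big(\kappa_{R_\lambda}(g)-\kappa_\Lambda(g)\big).
\]

A term of this sum is $0$ unless $g$ and $\sigma g$ are both among the gaps $1,\dots,2\lambda-1$ of $\Lambda$. If their numbers are $k\le k'$, then
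\[
\kappa_\Lambda(g)\le\min\{k,2\lambda-k'\}=\kappa_{R_\lambda}(g).
\]
For the corner in the hypothesis we have $k=k'$. The inequality is then strict, because $\Lambda$ has an arc within its first $k$ points and another within its last $2\lambda-k$ points.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:vert}]
Let the span lie along the left side, and apply Theorem~\ref{thm:local} to $X=L(m,n)$. By sliding, $X_S$ is $L(m-2|S|,n)$ together with the right returns $S'$. Hence $\langle C_{\Lambda,|S|},X_S\rangle$ equals $C_{\Lambda,S}(A)$ if $S$ is admissible and $0$ otherwise. This proves \eqref{eq:vert} with $Q(\Lambda)$ in place of $C_{T(\Lambda)}(A)$.

Now let $\Lambda$ be arbitrary and apply this formula, reflected in a diagonal, to the top side of $C_{T(\Lambda)}$. There are no bottom returns, so $C_{T(\Lambda)}(A)=Q(\Lambda)\,C_{T(R_\lambda)}(A)$. The top returns of $C_{T(R_\lambda)}$ can be removed one at a time by Theorem~\ref{thm:arc}, each time with $a=b$, until $L(0,2\lambda)$ remains. Thus $C_{T(R_\lambda)}(A)=1$. The inequality follows from Theorems~\ref{thm:pos} and~\ref{thm:local}.
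\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:vert_iff}]
For sufficiency, we may assume that the span lies along the left side. The states $C$ and $C_\Lambda$ have the same leaves outside the span. If $S\ne\emptyset$ is admissible, then a smallest arc of $S'$ gives a leaf opposite an inner gap. So under i) the sum in \eqref{eq:vert} is empty. Under ii) all its terms vanish by Lemma~\ref{lem:delete}(i), applied to $C_\Lambda$.

Conversely, suppose that \eqref{eq:VF} holds. Then $C_\Lambda$ is realizable. The reflection in a vertical line preserves \eqref{eq:VF}, so Lemma~\ref{lem:corner} shows that none of the four corners is an inner gap. Thus we may assume that the span runs along the left side from $g_{j_1}$ to $g_{j_2}$.

Suppose that both i) and ii) fail. Then $\Lambda\ne R_\lambda$, and the only leaf of $C_\Lambda$ in the span is a gap $g_s$ with $j_1<s<j_2$. Among the leaves $g'_t$ with $j_1<t<j_2$, choose one with $|t-s|$ minimal. The system $S=\{y_ty_{t+1}\}$ is admissible. We have $w(\Lambda,S)\ne0$ by Theorem~\ref{thm:local}, and $C_{\Lambda,S}(A)\ne0$ by Lemma~\ref{lem:delete}(ii). All terms of \eqref{eq:vert} are non-negative, so this contradicts \eqref{eq:VF}.
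\end{proof}

\begin{example}
Let $C\in\Cat(4,3)$ have the arcs $y_1y_2$, $y_3y_4$, $x_1x_2$, $x_3y'_1$, $y'_2y'_3$, $x'_3y'_4$, and $x'_1x'_2$. Let $\Lambda=\{y_1y_2,y_3y_4\}$. The only non-empty admissible system is $S=\{y_2y_3\}$, and its weight is $1$. Here $C_\Lambda(A)=[2]^2$ and $C_{\Lambda,S}(A)=[2]$. Therefore $C(A)=[2]^3+[2]$, and the second summand is the failure of \eqref{eq:VF}.
\end{example}

We finish with states all of whose arcs are returns. Let $\Lambda_1,\Lambda_2$ be matchings with $k\ge1$ arcs, placed on the left and right sides from top to bottom. Let $\Lambda_3,\Lambda_4$ be matchings with $l\ge1$ arcs, placed on the top and bottom sides from left to right. Write $B(\Lambda_1,\Lambda_2;\Lambda_3,\Lambda_4)$ for the coefficient of this state of $L(2k,2l)$, and put
\[
W_j(\Lambda_1,\Lambda_2)=B(\Lambda_1,\Lambda_2;R_j,R_j).
\]

\begin{corollary}\label{cor:sep}
For all such matchings,
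\[
B(\Lambda_1,\Lambda_2;\Lambda_3,\Lambda_4)=\sum_{j=1}^{\min\{k,l\}}W_j(\Lambda_1,\Lambda_2)\,W_j(\Lambda_3,\Lambda_4).
\]
\end{corollary}

\begin{proof}
Expand along $\Lambda_1$ by Theorem~\ref{thm:vert}. Then expand each term along what remains of $\Lambda_2$, using the mirror image of that theorem. This gives
\begin{equation}\label{eq:omega}
B(\Lambda_1,\Lambda_2;\Lambda_3,\Lambda_4)=\sum_{i=1}^k\omega_i(\Lambda_1,\Lambda_2)\,B(R_i,R_i;\Lambda_3,\Lambda_4),
\end{equation}
where the $\omega_i$ do not depend on $l$, $\Lambda_3$, or $\Lambda_4$. The reflection in a diagonal exchanges the two pairs of arguments of $B$, so
\[
B(\Lambda_1,\Lambda_2;\Lambda_3,\Lambda_4)=\sum_{i=1}^k\sum_{j=1}^l\omega_i(\Lambda_1,\Lambda_2)\,\omega_j(\Lambda_3,\Lambda_4)\,B(R_i,R_i;R_j,R_j).
\]
By Theorem~\ref{thm:real}, the last state is realizable exactly when $i=j$. In that case it has $\nu=4j^2$, so by Lemma~\ref{lem:deg} its coefficient has leading term $A^0$. The state is symmetric in a vertical line, so its coefficient equals $1$. Finally, taking $\Lambda_3=\Lambda_4=R_j$ in \eqref{eq:omega} shows that $\omega_j=W_j$.
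\end{proof}

Let $F_k$ be the concatenation of $k$ copies of $R_1$. Let $H(k,j)$ be the complete homogeneous symmetric polynomial of degree $k-j$ evaluated at $[1][2],[2][3],\dots,[j][j+1]$. At $A=1$ these are the Legendre--Stirling numbers.

\begin{corollary}\label{cor:flower}
For all $k,l\ge1$, the state of $L(2k,2l)$ consisting of innermost returns has coefficient
\[
B(F_k,F_k;F_l,F_l)=\sum_{j=1}^{\min\{k,l\}}\big([j]!\big)^4\,H(k,j)\,H(l,j).
\]
\end{corollary}

\begin{proof}
Fix $j$ and put $G(i,r)=W_j(R_iF_r,R_iF_r)$ for $i\ge1$ and $r\ge0$. By the previous proof, $G(i,0)$ equals $1$ if $i=j$ and $0$ otherwise.

Let $r\ge1$. The left family $R_iR_1$ spans from $g_i$ to $g_{2i+1}$, and no leaf is opposite one of its inner gaps. So we may replace it by $R_{i+1}$ at the cost of a factor $[i+1]$. Next expand along the right family $R_iR_1$. The only leaf opposite one of its inner gaps is now $g_{i+1}$. The corresponding cap joins the first two points of the window and has weight $Q(R_1R_{i-1})=[i]$. Hence
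\[
G(i,r)=[i+1]^2\,G(i+1,r-1)+[i][i+1]\,G(i,r-1).
\]
Iterating gives $W_j(F_k,F_k)=G(1,k-1)=([j]!)^2H(k,j)$, and Corollary~\ref{cor:sep} completes the proof.
\end{proof}

\end{document}
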